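\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,tikz,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dist}{\mathbf{dist}}
\newcommand{\est}{\widehat{\mathbf{dist}}}

\title{A short proof of the lower bound for the\\
approximate nearest colored node problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Color Distance Oracle stores a graph with $n$ vertices and $\sigma$ colors
and estimates the distance from a given vertex to the nearest vertex of a given
color. Probst proved that, even on unweighted paths, an oracle with space $S$
and polylogarithmic stretch needs
$\Omega\big(\log\frac{\log\sigma}{\log(S/n)+\log\log n}\big)$ cell probes per
query.

We give a simpler proof. We encode a colored predecessor instance in a path so
that each query corresponds to one vertex and two colors, and the color of the
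correct answer is much closer than the other. Comparing two estimates then
answers the query. The proof uses no edge weights, interval hierarchy or hash
tables. It covers randomized oracles and every $\sigma\le n$, and it allows any
stretch $k$ at the cost of a term $\log k$ in the denominator.
\end{abstract}

\section{Introduction}

An instance of the \emph{static} nearest colored node problem is an $n$-vertex
graph in which each vertex has one of $\sigma$ colors. A query names a vertex
$v$ and a color $c$ and asks for $\dist(v,c)$, the distance from $v$ to the
closest vertex of color $c$. A \emph{Color Distance Oracle}, or vertex-label
distance oracle \cite{HLWY,Chechik}, has \emph{stretch} $k$ if its answers
satisfy
\[
  \dist(v,c)\le\est(v,c)\le k\cdot\dist(v,c).
\]
Gawrychowski, Landau, Mozes and Weimann \cite{GLMW} showed that exact queries
are as hard as predecessor search. Probst \cite[Theorem~1]{Probst} extended
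their lower bound to polylogarithmic stretch on unweighted paths. His is the
only proof of this extension that we know of.

In this article we reprove Probst's theorem by a direct reduction, with a
somewhat wider range of parameters (Table~\ref{tab:bounds}). For instance, with
$\sigma=n^{\Omega(1)}$ colors and space $n\,\mathrm{polylog}(n)$, the query time
is $\Omega(\log\log n)$ even for stretch $2^{(\log n)^{1-\epsilon}}$, for any
constant $\epsilon>0$.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\textbf{Stretch} & \textbf{Colors} & \textbf{Query Time} & \textbf{Ref}\\ \hline
$\mathrm{polylog}(n)$ & $O(n^{1-\epsilon})$ &
$\Omega\left(\log\frac{\log\sigma}{\log(S/n)+\log\log n}\right)$ &
\cite{Probst}\\[1ex]
any $k\ge1$ & at most $n$ &
$\Omega\left(\log\frac{\log\sigma}{\log(S/n)+\log k+\log\log n}\right)$ &
Theorem~\ref{thm:main}
\end{tabular}
\caption{Lower bounds for oracles with space $S$ on unweighted paths.}
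\label{tab:bounds}
\end{table}

Our only external ingredient is the predecessor lower bound of
P\u{a}tra\c{s}cu and Thorup \cite{PT06,PT07}, on which Probst's proof also
rests. Some such bound is inherent in the theorem, since predecessor search
solves the problem on paths exactly. It concerns exact search only, and we
prove every step from there to approximate distances.

Several ideas come from earlier work. We turn a set of keys into a string in
the way Belazzougui and Navarro \cite{BN} do. Precomputing answers at many
scales is already part of Probst's proof, where the answers go into hash
tables. We write them into the coloring instead, at geometrically growing
offsets, like the exponential grids of approximate Voronoi diagrams
\cite{HarPeled}. The resulting gap between the right and the wrong color is
similar to the defining property of $\alpha$-selective subsets in
nearest-neighbor classification \cite{FM}.

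\section{Preliminaries}

We write $[N]=\{0,\dots,N-1\}$ and take logarithms to base $2$. The distance to
a color that does not occur is $\infty$.

\textbf{Cell-probe model.} A data structure occupies $S$ cells of $w$ bits, and
its query time is the number of cells that a query reads. A randomized
structure may err on each query with a constant probability below $1/2$. For
oracles we assume $S\ge n$, adding unused cells if necessary. Thus, as in
\cite{PT06}, the term $\log(S/n)$ is never negative.

\textbf{Colored Predecessor Problem.} We are given a set of integer keys, each
carrying a bit. A query $x$ asks for the bit $g(x)$ of the largest key that is
at most $x$, where $g(x)=0$ if there is no such key.

\begin{theorem}[P\u{a}tra\c{s}cu and Thorup \cite{PT06,PT07}]\label{thm:PT}
Let $2\le\tau\le m$ be powers of two, and let the word size $W$ satisfy
$\log(m\tau)\le W=O(\log m)$. Any data structure for the colored predecessor
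problem on $m$ keys from $[m\tau]$ that uses $S'\ge m$ cells has query time
\[
  \Omega\left(\log\frac{\log\tau}{\log(S'/m)+\log W}\right),
\]
even if it is randomized and errs with probability $1/3$.
\end{theorem}

This is the second branch of their trade-off, which is the optimal one for
polynomial universes, with key length $\log m+\log\tau$. The deterministic
bound is in \cite{PT06} and the randomized bound is in \cite{PT07}.

\section{Lower bound for oracles on unweighted paths}

\begin{theorem}\label{thm:main}
Let $2\le\sigma\le n$ and $k\ge1$. With word size $w=\Theta(\log n)$, every
Color Distance Oracle of stretch $k$ and space $S$ for unweighted $n$-vertex
paths with $\sigma$ colors has query time
\[
  \Omega\left(\log\frac{\log\sigma}{\log(S/n)+\log k+\log\log n}\right).
\]
This holds for deterministic oracles and for randomized oracles with constant
error probability.
\end{theorem}

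For $k=O(\mathrm{polylog}(n))$ we have $\log k=O(\log\log n)$, which gives
Probst's theorem.

The earlier proof goes from predecessor search to rank queries \cite{BN} and on
to exact nearest colored node queries \cite{GLMW}. It then recovers the exact
answer from an estimate. To do so it weights the edges according to a hierarchy
of intervals, covers these intervals by hash tables, shows that the estimate
singles out a constant number of tables, and finally subdivides the edges
\cite{Probst}.

We never recover a nearest vertex. We only need one bit, and this bit can change
only at the occurrences of one letter in a string. So we surround each
occurrence with markers that record the bit at their own position. A query at
distance $d$ from the nearest occurrence has a correct marker within a small
fraction of $d$, while every incorrect marker is at least $d$ away
(Figure~\ref{fig:gap}). The following lemma fits the markers of all letters
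into one path.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=0.42,yscale=0.8]
  \draw (-0.7,0)--(24.7,0);
  \foreach \x in {0,...,24} \draw (\x,-0.08)--(\x,0.08);
  \foreach \x in {0,1,2,3,4,5,6,8,10,14,18,24}
    \node[circle,fill,inner sep=1.5pt] at (\x,0) {};
  \node[below] at (0,-0.15) {$p$};
  \node[below] at (10,-0.15) {$u$};
  \node[below] at (12,-0.15) {$q$};
  \draw[|-|] (1,0.6)--(23,0.6) node[midway,above] {$f_r$ is constant here};
\end{tikzpicture}
\caption{The markers to the right of the occurrence $p$ of $r$ nearest to $q$,
for $K=3$ and $d=12$. Each tick is one block of the path.}
\label{fig:gap}
\end{figure}

\begin{lemma}\label{lem:gap}
Let $k\ge1$ and $N\ge2$ be integers, and let $s_0\dots s_{N-1}$ be a string that
contains every letter of its alphabet $[\tau]$. For each $r\in[\tau]$, let
$f_r:[N]\to\{0,1\}$ satisfy $f_r(q)=f_r(q-1)$ whenever $q\ge1$ and $s_q\ne r$.
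Then there is an unweighted path with $O(k^2N\log N)$ vertices, colored by the
pairs in $[\tau]\times\{0,1\}$ and one blank color, and with distinguished
vertices $v_0,\dots,v_{N-1}$, such that for all $q\in[N]$, $r\in[\tau]$ and
$b=f_r(q)$,
\[
  k\cdot\dist\big(v_q,(r,b)\big)<\dist\big(v_q,(r,1-b)\big).
\]
\end{lemma}

\begin{proof}
Put $K=2k+1$. Let the \emph{offsets} $\delta_0,\dots,\delta_{L-1}$ be $0$ and
the numbers $\pm\lceil(1+1/K)^j\rceil$ for integers $0\le j<K\log N$, so that
$L=O(k\log N)$. For every integer $e$ with $|e|<N$,
\begin{equation}\label{eq:round}
  \text{some offset $\delta_i$ between $0$ and $e$ (inclusive) has }
  |e-\delta_i|\le |e|/K.
\end{equation}
Indeed, for $e>0$ take the largest $j$ with $(1+1/K)^j\le e$. Then $j<K\log N$
because $(1+1/K)^K\ge2$, and $0\le e-\lceil(1+1/K)^j\rceil<(1+1/K)^j/K\le e/K$.
The case $e<0$ is symmetric, and $e=0$ is trivial.

The path consists of $N$ consecutive blocks of $KL$ vertices each. We number
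the blocks, and the vertices within each block, from $0$, and let $v_q$ be
vertex $0$ of block $q$. For all $p\in[N]$ and $i\in[L]$ with
$u=p+\delta_i\in[N]$,
\[
  \text{vertex $i$ of block $u$ gets the color }\big(s_p,\,f_{s_p}(u)\big).
\]
No vertex is colored twice, since $u$ and $i$ determine $p$. All other vertices
are blank. The path has $NKL=O(k^2N\log N)$ vertices.

Now fix $q$ and $r$, and let $b=f_r(q)$. Let $p$ be an occurrence of $r$ nearest
to $q$, and put $d=\max\{1,|q-p|\}$. The positions $u\in[N]$ with $|u-q|<d$ form
an interval that either equals $\{q\}$ or contains no occurrence of $r$. In both
cases $f_r(u)=b$ throughout this interval.

\emph{The wrong color is far.} A vertex of color $(r,1-b)$ is among the first
$L$ vertices of a block $u$ with $f_r(u)=1-b$, and hence with $|u-q|\ge d$.
Therefore
\[
  \dist\big(v_q,(r,1-b)\big)>dKL-L\ge d(K-1)L=2kdL.
\]

\emph{The right color is near.} Apply \eqref{eq:round} to $e=q-p$ and put
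$u=p+\delta_i$. Then $u$ lies between $p$ and $q$, so $u\in[N]$, and
$|u-q|\le d/K<d$. Vertex $i$ of block $u$ thus has color $(r,b)$, and
\[
  \dist\big(v_q,(r,b)\big)<(d/K)\cdot KL+L\le 2dL.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t$ be the query time of the oracle, round $k$ up to an integer, and put
$A=\log(S/n)+\log k+\log\log n$. Since $t\ge1$, we may assume that
$\log\sigma\ge\gamma A$ for a large constant $\gamma$. In particular
$k\le n^{1/\gamma}$. Choose a power of two $m=\Theta(n/(k^2\log n))$ such that
the path of Lemma~\ref{lem:gap} has at most $n$ vertices whenever $N\le2m$. Let
$\tau$ be the largest power of two that is at most $\sqrt\sigma$. For large $n$
and $\gamma$ we have $2\le\tau\le\sqrt n\le m$ and $2\tau+1\le\sigma$. We use
the oracle to solve the colored predecessor problem on $m$ keys from $[m\tau]$.

Write each $x\in[m\tau]$ as $x=rm+z$, with \emph{row} $r\in[\tau]$ and
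\emph{column} $z\in[m]$. For every row $r$, add the key $rm$ with the bit
$g(rm)$ unless it is already present. This leaves $g$ unchanged, and every query
now has its predecessor in its own row. List the resulting $N\le2m$ keys as
$y_0,\dots,y_{N-1}$ in nondecreasing order of column. Let $s_p$ be the row of
$y_p$. Let $f_r(q)$ be the bit of the last key of row $r$ among
$y_0,\dots,y_q$, or $0$ if there is none. These satisfy the hypotheses of
Lemma~\ref{lem:gap}. If $q(z)$ is the last index whose key has column at most
$z$, then the keys of row $r$ among $y_0,\dots,y_{q(z)}$ are exactly the keys in
$[rm,rm+z]$, in increasing order. Hence
\[
  g(rm+z)=f_r(q(z)).
\]

Take the path of Lemma~\ref{lem:gap} and append blank vertices until it has $n$
vertices. We store the oracle for this path and the array $T[z]=v_{q(z)}$,
$z\in[m]$. On the query $x=rm+z$, we read $v=T[z]$, estimate the distances from
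$v$ to the colors $(r,0)$ and $(r,1)$, and return the bit whose estimate is
smaller. This is correct, because for $b=g(x)$ the lemma gives
\[
  \est\big(v,(r,b)\big)\le k\cdot\dist\big(v,(r,b)\big)
  <\dist\big(v,(r,1-b)\big)\le\est\big(v,(r,1-b)\big).
\]
If the oracle is randomized, we take each estimate to be the median over a
constant number of independent copies. The valid estimates form an interval, so
the median is valid whenever most copies are. With enough copies each estimate
fails with probability at most $1/6$, and the query with probability at most
$1/3$.

We have obtained a colored predecessor structure with $S'=O(S)$ cells and query
time $O(t)$. We may enlarge its cells to
$W=\max\{w,2\lceil\log n\rceil\}=O(\log m)$ bits. Since
$\log\tau=\Theta(\log\sigma)$ and $\log(S'/m)+\log W=O(A)$, with constants
independent of $\gamma$, Theorem~\ref{thm:PT} yields
$t=\Omega\big(\log\frac{\log\sigma}{A}\big)$.
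\end{proof}

For $\sigma\le n/2$, the proof also covers oracles that require every color to
occur. Decrease $m$ by a constant factor so that $NKL\le n/4$, and give the last
$\sigma$ vertices of the padded path one color each. These vertices are at
distance more than $n/4\ge dKL$ from every $v_q$, so both distance bounds in the
proof of Lemma~\ref{lem:gap} remain valid.

\end{document}
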